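\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\hypersetup{colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Sr}{\mathrm{S}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\wh}{\widehat}
\newcommand{\ot}{\otimes}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\di}{\partial}
\newcommand{\bi}{\bar{\imath}}
\newcommand{\bj}{\bar{\jmath}}
\DeclareMathOperator{\str}{str}
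\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{\Large\bf A short proof of the formulas for orthosymplectic\\
Segal--Sugawara vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Molev and Nurcombe found an explicit family of central elements in the
critical level affine vertex algebra of $\osp_{M|2n}$. We give a short direct
proof of their theorem for all $M$ and $n$. The elements arise by averaging
the coefficients of one exponential series, and their centrality follows from
a conjugation by this exponential. The argument needs neither the Brauer
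algebra nor interpolation in the rank.
\end{abstract}

\section{Introduction}
\label{sec:int}

Let $\wh\g$ be the affinisation of a finite-dimensional complex Lie
superalgebra $\g$ with an invariant form, and let $V_\ka(\g)$ be its vacuum
module of level $\ka$. This module is a vertex algebra whose centre consists
of the vectors killed by $\g[t]$. At the critical level $\ka=-h^\vee$ they are
called {\em Segal--Sugawara vectors}, and the algebra $\z(\wh\g)$ they form is
the {\em Feigin--Frenkel centre}. For a simple Lie algebra, Feigin and Frenkel
\cite{ff} proved that $\z(\wh\g)$ is an algebra of differential polynomials in
$\operatorname{rank}\g$ variables; see also \cite{f}.

Explicit generators are due to Chervov and Talalaev \cite{ct} and Chervov and
Molev \cite{cm} in type $A$, and to Molev \cite{m:ff} in types $B$, $C$ and
$D$; the book \cite{m:so} covers these constructions. Yakimova \cite{y}
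obtained generators from the symmetrisation map, and the two descriptions were
matched in \cite{m:ss}. In the super case, Molev and Nurcombe \cite{mn}
constructed Segal--Sugawara vectors $\Phi_2,\Phi_3,\dots$ for $\osp_{M|2n}$.
Their Harish-Chandra images have since been computed in \cite{mnr}, and a
further vector of Pfaffian type was found in \cite{lmz}.

We know of two earlier routes to the centrality of the $\Phi_m$. The proof in
\cite{mn} starts from the Brauer symmetriser, whose coefficients may have
poles at the required parameter value $M-2n$. The calculation is therefore
made in an extension of the Brauer algebra with a generic parameter, and the
poles are then removed with the help of a diagram identity from \cite{m:ss}.
Riesen \cite{r} recovers the construction by interpolating Molev's vectors for
the classical Lie algebras in Deligne's categories and passing to the
supergroup.

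Our aim is a proof which works directly in the vacuum module and does not
assume the Lie algebra case. We take a generic decomposable element
$A=x\wedge y$ of $\osp_{M|2n}$ and form the series
\[
(1-z/t)^{-A}=\exp\sum_{r\geq 1}A[-r]\,\frac{z^r}{r}.
\]
The vector $\Phi_m$ is a weighted Gaussian average of its coefficient of $z^m$
(Proposition~\ref{prop:expl}). Under this average, $\ad_A$ behaves as if its
only eigenvalues were $0$ and $\pm1$. Centrality then comes down to evaluating
one scalar series at these three points (Lemma~\ref{lem:conj}). All constants
are polynomials in $M-2n$, so that no poles occur.

The closest earlier approach is that of Yakimova \cite{y}, for Lie algebras.
It rests on invariants which a map
$\Sr^k(\g)\to\Lambda^2\g\ot\Sr^{k-3}(\g)$, built from products of three
adjoint operators, sends to invariants of lower degree. Our
Lemmas~\ref{lem:cubic} and \ref{lem:D} together are a dual form of that
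property. The Casimir argument in Lemma~\ref{lem:zero} also appears in
\cite[Lemma~4.2]{lmz}. Encoding noncommutative permanents by auxiliary
variables is an established device; see e.g.\ \cite{i}. Finally, the series
above is suggested by the integration over Hecke modifications at the critical
level in the Langlands programme \cite{bd,efk,jln}; see
Remark~\ref{rem:hecke}. The proof does not depend on any of these works.

\section{Segal--Sugawara vectors}
\label{sec:ssv}

Our conventions agree with those of \cite{mn}. The indices $i,j$ run over
$1,\dots,M+2n$, and $i'=M+2n+1-i$. The parity $\bi$ is $0$ if $n<i\leq M+n$
and $1$ otherwise. The sign $\ve_i$ is $1$ if $i\leq M+n$ and $-1$ otherwise,
so that $\ve_{i'}=(-1)^{\bi}\ve_i$. Put
\[
\om=M-2n=\sum_i(-1)^{\bi},\qquad h^\vee=\om-2.
\]
All tensor products and permutations obey the Koszul sign rule.

\subsection{Lie superalgebras}

Let $V=\CC^{M|2n}$ have the basis $e_i$ of parity $\bi$ and the even
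supersymmetric form $(e_i,e_j)=\ve_i\de_{ij'}$. The vectors
$e^i=\ve_{i'}e_{i'}$ satisfy $(e^i,e_j)=\de_{ij}$. Write $e_{ij}\in\End V$ for
the matrix units, with $\str e_{ij}=(-1)^{\bi}\de_{ij}$. For homogeneous
$u,v\in V$ define an operator on $V$ by
\[
u\wedge v:\ w\mapsto u\,(v,w)-(-1)^{\bar u\bar v}\,v\,(u,w).
\]
Let $\g=\osp_{M|2n}$ be the Lie superalgebra preserving the form. The map
$\wedge$ identifies $\Lambda^2V$ with the adjoint module $\g$, which is
spanned by the elements
\[
F_{ij}=e_i\wedge e^j=e_{ij}-(-1)^{\bi\bj+\bj}\,\ve_i\ve_j\,e_{j'i'}.
\]

We equip $\g$ with the invariant form $(X,Y)=\frac12\str XY$ and choose
homogeneous bases with $(X^\al,X_\beta)=\de_{\al\beta}$. We will need the
standard value of the Casimir operator in the adjoint module:
\begin{equation}\label{cas}
\sum_\al\,[X_\al,[X^\al,Y]]=2h^\vee\,Y,\qquad Y\in\g.
\end{equation}
To recall the reason, the tensor
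$\sum_\al X_\al\ot X^\al=\sum_{i,j}(-1)^{\bj}e_{ij}\ot F_{ji}$ sends $u\ot v$
to $(-1)^{\bar u\bar v}v\ot u-(u,v)\sum_ie_i\ot e^i$, and so acts on
$\Lambda^2V$ as $-1$. The product $\sum_\al X_\al X^\al$ acts on $V$ as
$\om-1$. Hence the Casimir eigenvalue on $\Lambda^2V$ is $2(\om-1)-2$.

\subsection{Vacuum module}

With $X[r]=Xt^r$ and a central element $K$, the bracket of
$\wh\g=\g[t,t^{-1}]\oplus\CC K$ is
\begin{equation}\label{aff}
\big[X[r],Y[s]\big]=[X,Y][r+s]+r\,\de_{r,-s}\,(X,Y)\,K.
\end{equation}
The module $V_\ka(\g)$ is generated by an even vector $\vac$ subject to
$\g[t]\,\vac=0$ and $K\vac=\ka\vac$. We identify $\U(t^{-1}\g[t^{-1}])$ with
$V_\ka(\g)$ by acting on $\vac$, and set
\[
\z(\wh\g)=\{S\in V_{-h^\vee}(\g)\mid \g[t]\,S=0\}.
\]

\subsection{Main result}

In the superalgebra $(\End V)^{\ot\ell}\ot\U(\wh\g)$ consider the elements
\begin{equation}\label{fra}
F[r]_a=\sum_{i,j}(-1)^{\bi\bj+\bi+\bj}\,
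1^{\ot(a-1)}\ot e_{ij}\ot1^{\ot(\ell-a)}\ot F_{ij}[r],
\qquad 1\leq a\leq\ell,
\end{equation}
and the operator $H^{(\ell)}=\frac1{\ell!}\sum_{\sigma\in\Sym_\ell}\sigma$ on
$V^{\ot\ell}$. For a partition $\la\vdash m$, let $\ell=\ell(\la)$ be its
length and $c_\la$ the size of the corresponding conjugacy class of $\Sym_m$.
For $m\geq2$ define
\begin{equation}\label{phi}
\Phi_m=\sum_{\la\vdash m,\ \ell(\la)\ \mathrm{even}}
\Yc_{m,\ell}(\om-1)\,c_\la\,
\str_{1,\dots,\ell}H^{(\ell)}F[-\la_1]_1\dots F[-\la_\ell]_\ell,
\end{equation}
where the supertrace is taken over $V^{\ot\ell}$ and
\[
\Yc_{m,\ell}(T)=\frac{\ell!}{m!}\prod_{k=\ell}^{m-1}(T+k).
\]

\begin{theorem}[{\cite[Theorem~2.1]{mn}}]\label{thm:main}
For all $M,n\geq0$ and $m\geq2$ we have $\Phi_m\in\z(\wh\osp_{M|2n})$.
\end{theorem}

We prepare two identities in Sec.~\ref{sec:biv} and prove the theorem in
Sec.~\ref{sec:gen}. The orthogonal and symplectic Lie algebras are included as
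the cases $n=0$ and $M=0$.

\section{Generic bivector}
\label{sec:biv}

Let $R$ be the free supercommutative algebra on variables $x_i,y_i$ of parity
$\bi$. Extend scalars to $R$ in the forms, the brackets and the map $\wedge$,
and introduce the even elements
\[
x=\sum_i e_i\,x_i,\qquad y=\sum_i y_i\,e^i,\qquad
A=x\wedge y,\qquad D=(x,y)^2-(x,x)(y,y).
\]
Thus $x,y\in R\ot V$, $A\in R\ot\g$ and $D\in R$. Since they are even, we have
\[
(x,y)=(y,x),\qquad x\wedge x=y\wedge y=0,\qquad y\wedge x=-A,\qquad [A,A]=0.
\]
Note that $x_i=(e^i,x)$ and $y_i=(e_i,y)$. The maps $u\mapsto(u,x)$ and
$u\mapsto(u,y)$ therefore identify $\Sr(V\oplus V)$ with $R$, and so $\g$ acts
on $R$ by superderivations. Both $x$ and $y$ are images of the invariant
tensor $\sum_ie_i\ot e^i$. Hence $x$, $y$ and $A$ are invariant under the
diagonal action of $\g$.

We call the elements $(X,A)\in R$ with $X\in\g$ the {\em coordinates} of $A$.
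Let $\Ac_d\subset R$ be the span of the products of at most $d$ coordinates.

\subsection{Cubic identity}

\begin{lemma}\label{lem:cubic}
The operator $\ad_A$ on $R\ot\g$ satisfies $\ad_A^3=D\ad_A$.
\end{lemma}

\begin{proof}
The formulas $Ax=(x,y)\,x-(x,x)\,y$ and $Ay=(y,y)\,x-(x,y)\,y$ give $A^2x=Dx$
and $A^2y=Dy$. The image of $A$ lies in $Rx+Ry$. This implies that $A^3=DA$,
and also that $Au\wedge Av\in RA$ for $u,v\in V$, so that
$\ad_A(Au\wedge Av)=0$. Iterating $\ad_A(u\wedge v)=Au\wedge v+u\wedge Av$, we
obtain
\[
\ad_A^3(u\wedge v)=A^3u\wedge v+3\ad_A(Au\wedge Av)+u\wedge A^3v
=D\ad_A(u\wedge v).\qedhere
\]
\end{proof}

\subsection{Wick functional}

Define an even linear functional $\EE:R\to\CC$ by Wick's rule. Namely,
$\EE(1)=1$,
\[
\EE\big((u,x)(v,y)\big)=\EE\big((u,y)(v,x)\big)=(u,v),\qquad
\EE\big((u,x)(v,x)\big)=\EE\big((u,y)(v,y)\big)=0
\]
for $u,v\in V$, and the value on any product of linear factors is the sum,
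over all splittings of the factors into pairs, of the products of the values
on the pairs, taken with the Koszul signs. The values on pairs are given by an
invariant supersymmetric form on $V\oplus V$, so $\EE$ is well defined and
$\g$-invariant. It is also unchanged by the automorphism of $R$ which swaps
$x$ and $y$. Since $\EE(x_iy_j)=\de_{ij}$, sorting the splittings by the
partner of the first factor gives
\begin{equation}\label{parts}
\EE(x_if)=\EE(\di_if),\qquad f\in R,
\end{equation}
where $\di_i$ is the left derivative in $y_i$.

Fix $m\geq2$. For $f\in R$ homogeneous of degree $\ell$ in the variables
$y_i$, set
\begin{equation}\label{em}
\EE_m(f)=\EE(f)\prod_{k=\ell}^{m-1}(\om-1+k)\qquad\text{if }\ \ell\leq m,
\end{equation}
and $\EE_m(f)=0$ if $\ell>m$. The action of $\g$ preserves this degree, so
$\EE_m$ is again an even invariant functional. The weights in \eqref{em} allow
us to replace $D$ by $1$, in the following sense.

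\begin{lemma}\label{lem:D}
The functional $\EE_m$ vanishes on $(D-1)\,\Ac_{m-2}$.
\end{lemma}

\begin{proof}
Let $\nabla=\sum_i(x,e_i)\,\di_i$. This even derivation satisfies $\nabla x=0$
and $\nabla y=x$, so that $\nabla A=0$ and $\nabla(y,y)=2(x,y)$. We have
$(x,y)=\sum_i(-1)^{\bi}x_iy_i$ and $(x,x)=\sum_i(-1)^{\bi}x_i\,(x,e_i)$. Hence,
for $g\in R$ of degree $d$ in the $y_i$, relation \eqref{parts} and Euler's
identity give
\[
\EE\big((x,y)\,g\big)=(\om+d)\,\EE(g),\qquad
\EE\big((x,x)\,g\big)=\EE(\nabla g).
\]
Now let $f$ be a product of $\ell\leq m-2$ coordinates of $A$. It has degree
$\ell$ in the $y_i$, and $\nabla f=0$. Therefore
\[
\EE(Df)=(\om+\ell+1)\,\EE\big((x,y)f\big)-2\,\EE\big((x,y)f\big)
=(\om+\ell-1)(\om+\ell)\,\EE(f).
\]
These are the factors with $k=\ell$ and $k=\ell+1$ in \eqref{em}. As $Df$ has
degree $\ell+2\leq m$, we conclude that $\EE_m(Df)=\EE_m(f)$.
\end{proof}

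\section{Generating series for Segal--Sugawara vectors}
\label{sec:gen}

The even elements $A[-1],A[-2],\dots$ of $R\ot\U(\wh\g)$ commute with each
other, because $[A,A]=0$. At an arbitrary level $\ka$, introduce the formal
power series in $z$
\[
B=\sum_{r\geq1}A[-r]\,\frac{z^r}{r},\qquad
W=e^B\,\vac=\sum_{k\geq0}W_k\,z^k,\qquad W_k\in R\ot V_\ka(\g),
\]
and put $W_k=0$ for $k<0$. We apply $\EE$ and $\EE_m$ to the first tensor
factor. The resulting maps $R\ot V_\ka(\g)\to V_\ka(\g)$ commute with $\wh\g$,
acting on the second factor. By invariance, they are also homomorphisms for
the diagonal action of $\g$.

We will first show that $\g[t]$ annihilates $\EE_m(W_m)$ at the critical
level, and then that this vector equals $\Phi_m$.

\subsection{Annihilation properties}
\label{subsec:ann}

\begin{lemma}\label{lem:zero}
For all $Y\in\g$ and all $k$ we have
\[
Y[0]\,\EE_m(W_k)=0\qquad\text{and}\qquad
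\EE_m\big([Y,A][0]\,W_k\big)=2h^\vee\,\EE_m\big((Y,A)\,W_k\big).
\]
\end{lemma}

\begin{proof}
Since $A$ is invariant under the diagonal action of $\g$, so is $W_k$. This
gives the first relation, and shows that
$\theta(X)=\EE_m\big((X,A)\,W_k\big)$ defines an even $\g$-module homomorphism
$\g\to V_\ka(\g)$. By the invariance of the form,
\[
[Y,A]=\sum_\al X_\al\,\big(X^\al,[Y,A]\big)
=\sum_\al X_\al\,\big([X^\al,Y],A\big).
\]
Using \eqref{cas}, we find that
\[
\EE_m\big([Y,A][0]\,W_k\big)=\sum_\al X_\al[0]\,\theta\big([X^\al,Y]\big)
=\theta\Big(\sum_\al\,[X_\al,[X^\al,Y]]\Big)=2h^\vee\,\theta(Y).\qedhere
\]
\end{proof}

The next lemma is the main step. It trades a positive mode for zero modes.

\begin{lemma}\label{lem:conj}
For all $Y\in\g$ and $p\geq1$ we have
\[
Y[p]\,W_m\equiv\tfrac12\big(Y+[Y,A]\big)[0]\,W_{m-p}+\ka\,(Y,A)\,W_{m-p}
\]
modulo the subspace $(D-1)\,\Ac_{m-2}\ot V_\ka(\g)$.
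\end{lemma}

\begin{proof}
We will conjugate the element
\[
\Xi=Y[p]-\frac{z^p}{2}\big(Y+[Y,A]\big)[0]
=\Big(t^p-\frac{1-\ad_A}{2}\,z^p\Big)Y
\]
by $e^B$, using the expansion
$e^{-B}\,\Xi\,e^B=\Xi+[\Xi,B]+\frac12[[\Xi,B],B]+\cdots$. By \eqref{aff}, the
central term of $[\Xi,B]$ is $z^p(Y,A)K$. The later commutators have no
central terms, since $([Z,A],A)=(Z,[A,A])=0$ for every $Z\in R\ot\g$. Modulo
$K$, the conjugation is the operator $(1-z/t)^{\ad_A}$, because
$B=-A\log(1-z/t)$. Thus
\begin{equation}\label{conj}
e^{-B}\,\Xi\,e^B=z^p(Y,A)K+\sum_{j\geq0}z^j\,\big(q_j(\ad_A)Y\big)[p-j],
\end{equation}
where the polynomials $q_j(s)$ are defined by the scalar series
\[
q(s)=(1-z/t)^s\Big(t^p-\frac{1-s}{2}\,z^p\Big)
=\sum_{j\geq0}q_j(s)\,z^j\,t^{p-j}.
\]
The binomial expansion shows that $\deg q_j\leq j$, as $p\geq1$. Now observe
that none of
\[
q(1)=t^p-z\,t^{p-1},\qquad q(0)=t^p-\frac{z^p}{2},\qquad
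q(-1)=t\,\frac{t^p-z^p}{t-z}
\]
contains a negative power of $t$. So for $j>p$ we can write
$q_j(s)=(s^3-s)\,r_j(s)$ with $\deg r_j\leq j-3$, where $r_j=0$ if $j<3$. By
Lemma~\ref{lem:cubic},
\begin{equation}\label{rest}
q_j(\ad_A)Y=(D-1)\ad_A r_j(\ad_A)Y\in(D-1)\,\Ac_{j-2}\ot\g,\qquad j>p.
\end{equation}
Apply \eqref{conj} to $\vac$, which is killed by the summands with $j\leq p$,
and then multiply by $e^B$:
\[
\Xi\,W=\ka\,z^p\,(Y,A)\,W
+e^B\sum_{j>p}z^j\,\big(q_j(\ad_A)Y\big)[p-j]\,\vac.
\]
The coefficient of $z^{m-j}$ in $e^B$ belongs to $\Ac_{m-j}\ot\U(\wh\g)$. In
view of \eqref{rest}, the lemma follows by comparing the coefficients of
$z^m$.
\end{proof}

\begin{proposition}\label{prop:ann}
For all $Y\in\g$ and $p\geq1$, the following relations hold in $V_\ka(\g)$:
\[
Y[0]\,\EE_m(W_m)=0,\qquad
Y[p]\,\EE_m(W_m)=(\ka+h^\vee)\,\EE_m\big((Y,A)\,W_{m-p}\big).
\]
\end{proposition}

\begin{proof}
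The first is part of Lemma~\ref{lem:zero}. For the second, apply $\EE_m$ to
the congruence of Lemma~\ref{lem:conj}. It becomes an equality by
Lemma~\ref{lem:D}, and Lemma~\ref{lem:zero} evaluates its right-hand side.
\end{proof}

\subsection{Explicit form of the averages}

It remains to express Wick's rule in matrix notation.

\begin{lemma}\label{lem:wick}
For any integers $r_1,\dots,r_\ell$ we have
\[
\EE\big(A[r_1]\dots A[r_\ell]\big)
=\ell!\,\str_{1,\dots,\ell}H^{(\ell)}F[r_1]_1\dots F[r_\ell]_\ell.
\]
Both sides vanish if $\ell$ is odd.
\end{lemma}

\begin{proof}
Put $\xi_{ij}=(-1)^{\bj}x_iy_j$. Then
\[
A=\sum_{i,j}(e_i\,x_i)\wedge(y_j\,e^j)
=\sum_{i,j}(-1)^{\bi\bj+\bi+\bj}\,\xi_{ij}\ot F_{ij}.
\]
This has the shape of \eqref{fra}, with $e_{ij}$ replaced by the element
$\xi_{ij}$ of the same parity. So it is enough to check that
\begin{equation}\label{units}
\EE(\xi_{i_1j_1}\dots\xi_{i_\ell j_\ell})
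=\sum_{\sigma\in\Sym_\ell}\str_{1,\dots,\ell}\,
\sigma\circ(e_{i_1j_1}\ot\dots\ot e_{i_\ell j_\ell}).
\end{equation}
Write $e_I=e_{i_1}\ot\dots\ot e_{i_\ell}$ and
$e_J=e_{j_1}\ot\dots\ot e_{j_\ell}$. Let $N$ be the coefficient of $e_J$ in
$\sum_\sigma\sigma\,e_I$, and let
$\eta=\prod_{a<b}(-1)^{\bj_a(\bi_b+\bj_b)}$. The tensor product of matrix units
sends $e_J$ to $\eta\,e_I$ and kills the other basis tensors. Hence the
right-hand side of \eqref{units} is $(-1)^{\bj_1+\dots+\bj_\ell}\,\eta N$. On
the left, moving each pair $x_{i_b}y_{j_b}$ past the $y_{j_a}$ with $a<b$ gives
\[
\xi_{i_1j_1}\dots\xi_{i_\ell j_\ell}
=(-1)^{\bj_1+\dots+\bj_\ell}\,\eta\;
x_{i_1}\dots x_{i_\ell}\,y_{j_\ell}\dots y_{j_1}.
\]
The nonzero terms in Wick's rule for the last monomial correspond to the
permutations which rearrange $(i_1,\dots,i_\ell)$ into $(j_1,\dots,j_\ell)$.
After such a rearrangement the pairs are nested, so the term equals the Koszul
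sign of the permutation. These signs add up to $N$, which proves
\eqref{units}.

Swapping $x$ and $y$ preserves $\EE$ and changes the sign of $A$. This gives
the last claim.
\end{proof}

\begin{proposition}\label{prop:expl}
We have $\EE_m(W_m)=\Phi_m$.
\end{proposition}

\begin{proof}
If $\la\vdash m$ has $k_r$ parts equal to $r$, then
$c_\la=m!/\prod_r r^{k_r}k_r!$. Since the $A[-r]$ commute, expanding the
exponential yields
\[
W_m=\frac1{m!}\sum_{\la\vdash m}c_\la\,A[-\la_1]\dots A[-\la_\ell]\,\vac.
\]
The summand for $\la$ has degree $\ell=\ell(\la)$ in the $y_i$. By \eqref{em}
and Lemma~\ref{lem:wick}, it contributes zero to $\EE_m(W_m)$ if $\ell$ is
odd, and
\[
\frac{\ell!}{m!}\,\prod_{k=\ell}^{m-1}(\om-1+k)\cdot c_\la\,
\str_{1,\dots,\ell}H^{(\ell)}F[-\la_1]_1\dots F[-\la_\ell]_\ell
\]
if $\ell$ is even. This is the corresponding summand of \eqref{phi}.
\end{proof}

At $\ka=-h^\vee$, Propositions~\ref{prop:ann} and \ref{prop:expl} give
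$Y[p]\,\Phi_m=0$ for all $Y\in\g$ and $p\geq0$. Theorem~\ref{thm:main} is
proved.

\begin{remark}\label{rem:hecke}
The argument has a geometric model. Let $\g$ be a simple Lie algebra with a
minuscule coweight $\mu$. Take $R$ to be the algebra of regular functions on
the adjoint orbit of $\mu$, and $A$ the tautological element of $R\ot\g$. Then
$\ad_A^3=\ad_A$, and $(1-z/t)^{-A}$ describes a pair of opposite Hecke
modifications at $t=0$ and $t=z$. The proofs in Sec.~\ref{subsec:ann} apply
with $D=1$ and with $\EE_m$ replaced by the average over the orbit of $\mu$
under a compact form of the adjoint group. So all coefficients of the average
of $W$ are Segal--Sugawara vectors. The functional $\EE_m$ is an algebraic
substitute for this integral, available for all $M$ and $n$.
\end{remark}

\end{document}
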